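\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Bb}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\sH}{\mathsf H}
\newcommand{\sh}{\mathsf h}
\newcommand{\one}{\mathbf 1}
\newcommand{\lv}{\langle v\rangle}
\allowdisplaybreaks

\begin{document}

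\title[The Boltzmann rate function without velocity cutoff]
{Fluctuating Kinetic Theory without Velocity Cutoff: The Continuum Limit of
the Poissonian Boltzmann Rate Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rate functions of Wu's coarse-grained fluctuating Boltzmann
equation as the mesh is refined and the velocity cutoff is removed. For hard
spheres, and for hard potentials with angular cutoff, they do not
$\Gamma$-converge to the usual Boltzmann action. The correct functional
contains one more term: the cost of the energy and stress carried by a
vanishing mass of fast particles. In the weak topology, we prove compactness
and the $\Gamma$-liminf inequality at every path. We construct recovery
sequences under an integrability condition on two velocity moments, which
holds for instance if the spatial density is in $L^p$ with $p>3$. No
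regularity and no exponential form of the control are required. The same
proofs apply at a fixed cutoff. As an application, we obtain the full large
deviation principle for the hard-sphere Kac walk.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Boltzmann equation gives the typical evolution of a dilute gas, and its
large-deviation rate function gives the cost of every other evolution. A
stochastic kinetic model should reproduce both. With this aim, Wu \cite{Wu}
introduced a nonnegative jump process on a phase-space mesh and proved a path
large-deviation principle (LDP) for each mesh. The main theorem of that paper,
\cite[Theorem~2.4]{Wu}, shows that the discrete rate functions $\cI_h$
converge to the Boltzmann action under three restrictions. The kernel is
Lipschitz and has a fixed velocity cutoff, the limiting path is regular and
exponentially biased, and the approximating densities converge uniformly. The
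removal of the cutoff is left open in \cite[Remark~5.7]{Wu}.

The natural conjecture is that none of these restrictions is needed, so that
$\cI_h$ $\Gamma$-converges to the hard-sphere action on the whole path space.
We show that this is false and find the missing term. There are three steps.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item \emph{The lower bound.} A bound on $\cI_h$ alone gives compactness and a
$\Gamma$-liminf inequality, with a corrected functional, at every path.
\item \emph{Recovery.} The corrected functional is attained at every path
whose spatial concentration is mildly controlled. This includes paths that
conserve neither energy nor local momentum.
\item \emph{Large deviations.} We deduce bounds for the coarse process in a
joint limit, and the full LDP for the hard-sphere Kac walk.
\end{enumerate}

We first fix the notation. Let $d\ge2$ and $T>0$. The velocity space
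$\mathbb V$ is either $\R^d$ or a centered open ball $\Bb_R$, and
$\D=\T^d\times\mathbb V$. A collision $c=(x,v,v_*,\sigma)$ has outgoing
velocities
\[
 v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
 v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
We also denote $v,v_*,v',v_*'$ by $v^{(1)},\dots,v^{(4)}$, and the values
$g,g_*,g',g_*'$ of a function by $g^{(i)}=g(x,v^{(i)})$. Let $\cC$ and $\cC_W$
be the sets of collisions with all four velocities in $\mathbb V$ and in
$\Bb_W$, respectively. The exchange $(v,v_*,\sigma)\mapsto(v_*,v,-\sigma)$ and
the reversal $\iota(v,v_*,\sigma)=(v',v_*',(v-v_*)/|v-v_*|)$ preserve
$dc=dx\,dv\,dv_*\,d\sigma$. We always assume that they preserve the kernel
$B(v,v_*,\sigma)\ge0$.

For a function $Q$ on $\cC$, define its marginals by
$\langle\pi_iQ,\varphi\rangle=\int Q\varphi^{(i)}dc$, and put
\[
 \Delta\varphi=\varphi'+\varphi_*'-\varphi-\varphi_*,\qquad
 \Div Q=\pi_3Q+\pi_4Q-\pi_1Q-\pi_2Q .
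\]
Thus $\langle\Div Q,\varphi\rangle=\int Q\Delta\varphi$. With
$\lv=(1+|v|^2)^{1/2}$, we set
\[
 a_g=\tfrac12Bgg_*,\qquad \rho_k[g]=\int\lv^kg\,dv,\qquad
 E(g)=\tfrac12\int|v|^2g\,dx\,dv .
\]
Finally, $\sh(Q|a)=Q\log(Q/a)-Q+a$, extended by lower semicontinuity, and
$\sH(Q|a)=\int\sh(Q|a)$. An integral without a domain runs over all free
variables, including time.

\subsection{The hard-sphere action}

Let $\mathscr X_T=D([0,T];\mathcal M_+(\T^d\times\R^d))$, with the narrow
topology on measures and the Skorokhod topology on paths. A path has
\emph{finite activity} if $g_t$ has a density on $\D$ for almost every $t$ and
$\int a_g<\infty$. Given a reference profile $F$, the action of such a path is
\begin{equation}\label{IHS}
 I_{\rm HS}(g)=\sH(g_0|F)+\sup_p\Big\{L_g(p)-\int a_g(e^{\Delta p}-1)\Big\},
\end{equation}
where
$L_g(p)=\langle g_T,p_T\rangle-\langle g_0,p_0\rangle
-\int g\,(\partial_t+v\cdot\nabla_x)p$. For all other paths
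$I_{\rm HS}=+\infty$. As in \cite{Wu}, the test functions belong to $C_c^1$ if
$\mathbb V=\R^d$, and to $C^1([0,T];W^{2,\infty}(\D))$ if $\mathbb V=\Bb_R$.
In the second case \eqref{IHS} is the functional called $I_{\mathcal B_R}$
there.

\subsection{New difficulties and hidden energy}

Suppose that a mass of order $W^{-2}$ moves at speed $W$. As $W\to\infty$, its
mass, momentum and collision activity vanish, but its energy and stress do
not. These particles are invisible in the limiting path. They can nevertheless
heat the gas, cool it, and exert a pressure on it. Because the dynamics
conserves energy, they must be supplied from the initial energy. If $F$ decays
like $e^{-\beta|v|^2/2}$, this costs $\beta$ per unit of energy, and
\eqref{IHS} does not record that cost.

For the lower bound, we have no uniform control of the discrete collision
activity. We therefore renormalize the discrete equation, using a function so
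flat that the upwind defect becomes small. For recovery, we keep the collision
flux fixed and solve only linear equations, so no uniqueness for the
controlled Boltzmann equation is needed. The key estimate is
Proposition~\ref{prop:log}: for hard potentials, a flux of finite cost is in
$L\log L$ as soon as two velocity moments of the path are integrable enough.
We then replace the velocity tails by an explicit reservoir of fast particles.

\subsection{Related literature}

\noindent\emph{Inhomogeneous models.}
The action \eqref{IHS} was derived formally by Bouchet \cite{Bou}, who also
discusses the time-reversal symmetry behind Lemma~\ref{lem:apriori}. Bodineau,
Gallagher, Saint-Raymond and Simonella \cite{BGSS} obtained it from
hard-sphere dynamics for short times and regular biased paths. Rezakhanlou
\cite{Rez} treated a one-dimensional model with finitely many velocities. To
our knowledge, \cite{Wu} contains the only earlier result on the mesh limit
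considered here.

\smallskip\noindent\emph{The Kac walk.}
L\'eonard \cite{Leo} proved an upper bound. Heydecker \cite{Hey}, working with
regularized hard spheres and Maxwell molecules, proved a lower bound for
fluxes with a finite second moment. He also showed that L\'eonard's functional
is too small on the energy-increasing solutions of Lu and Wennberg \cite{LW}.
Basile, Benedetto, Bertini and Caglioti \cite{BBBC} added the cost of hidden
energy and proved the improved upper bound for hard spheres. Their lower bound
covers fluxes with a finite second moment and Lu--Wennberg solutions. The idea
of charging for hidden energy is due to \cite{Hey,BBBC}. We add the hidden
stress, which has no homogeneous counterpart, and the construction that
attains the corrected cost. In particular, we show that the functional of
\cite{BBBC} is sharp at every path.

\smallskip\noindent\emph{Kinetic tools.}
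Section~\ref{sec:lower} follows the strategy of DiPerna and Lions \cite{DL}
and uses velocity averaging \cite{GLPS,GSR}. Discrete versions for
uncontrolled schemes appear in \cite{Mis,HMV}. A nonnegative defect measure in
the momentum equation was introduced by Lions and Masmoudi \cite{LM}.
Section~\ref{sec:analysis} uses the change of variables of the cancellation
lemma \cite{ADVW}, and an elementary substitute for Lions' theorem on the
regularity of the gain term \cite{Lio}.

\subsection{Structure of the paper}

Section~\ref{sec:setup} states the results. Section~\ref{sec:lower} proves
compactness and the lower bound. Section~\ref{sec:analysis} approximates
continuum paths by simpler ones. Section~\ref{sec:limit} discretizes these and
gives the counterexamples. Section~\ref{sec:ldp} treats large deviations.
Appendix~\ref{app:div} inverts the operator $\Div$, and Appendix~\ref{app:dual}
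compares the Hamiltonian and control forms of the action.

\section{Setup of the coarse-grained model and main results}\label{sec:setup}

\subsection{The coarse-grained model}

Let $h=(h_x,h_v)$ run through a sequence with $h_x+h_v\to0$. Divide $\T^d$
into cubes of side $h_x\le1/3$. Divide $\Bb_R$, where $R=R(h)$, into finitely
many measurable sets of positive volume and diameter at most $h_v$. The
products of these sets are the cells of $\D_h=\T^d\times\Bb_R$. Let $P_h$
denote averaging over cells, extended by zero outside $\D_h$. For a direction
$n\in\{\pm\mathbf e_1,\dots,\pm\mathbf e_d\}$, put
\[
 w_n=P_h(v\cdot n)^+,\qquad \tau_n\varphi=\varphi(\cdot+h_xn,\cdot),\qquad
 D_n=h_x^{-1}(\tau_n-1).
\]
We also write $\bar v=\sum_nw_nn=P_hv$, $B_h=B\one_{\cC_R}$ and
$a_f^h=\frac12B_hff_*$.

In the process $f^{\varepsilon,h}$ of \cite[Section~2.1]{Wu}, quanta of mass
$\varepsilon$ jump in direction $n$ at rate $w_n/h_x$, and quanta in the same
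cube collide according to the cell integrals of $B_h$. The initial occupation
numbers are independent Poisson variables, with mean density $P_hF$. The only
fact we use is \cite[Theorem~2.3]{Wu}: for fixed $h$, the density paths
satisfy an LDP with speed $\varepsilon^{-1}$ and a good rate function, denoted
there by $\cI_h^{\rm Poi}$. In our notation it is
\begin{equation}\label{Ih}
 \cI_h(f)=\sH(f_0|P_hF)+\inf_{j,Q}
 \Big\{\frac1{h_x}\sum_n\sH(j_n|w_nf)+\sH(Q|a_f^h)\Big\}.
\end{equation}
Here $f$ is cellwise constant and absolutely continuous in time, and
$\cI_h=+\infty$ elsewhere in $\mathscr X_T$. The infimum is over cellwise
constant $j_n\ge0$ and measurable $Q\ge0$ such that
\begin{equation}\label{skeleton}
 \frac d{dt}\langle f_t,\varphi\rangle
 =\sum_n\langle j_n,D_n\varphi\rangle+\int Q_t\Delta\varphi\,dc
\end{equation}
for all cellwise constant $\varphi$. Indeed, the nominal rates in \cite{Wu}
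are the integrals of $w_nf/h_x$ over cells and of $a_f^h$ over collision
channels, and the multipliers are $j_n/(w_nf)$ and $Q/a_f^h$. By Jensen's
inequality, the infimum does not change if $Q/a_f^h$ is required to be
constant on each channel.

We treat two regimes.
\begin{itemize}[leftmargin=2.5em]
\item[(H)] \emph{Hard potentials without velocity cutoff.} Here
$\mathbb V=\R^d$ and $B=|v-v_*|^\kappa b(\vartheta)$, where $0<\kappa\le1$,
$\vartheta$ is the angle between $\sigma$ and $v-v_*$, and
$\int(b^{1+\epsilon_0}+b^{-\epsilon_0})\,d\sigma<\infty$ for some
$\epsilon_0\in(0,1)$. The function $\log F+\beta|v|^2/2$ is bounded for some
$\beta>0$, and
\begin{equation}\label{mesh}
 R\to\infty,\qquad Rh_x\to0,\qquad R^2h_vh_x^{-d}\to0 .
\end{equation}
\item[(C)] \emph{Fixed cutoff.} Here $R$ is fixed, $\mathbb V=\Bb_R$, and $B$
and $\log F$ are bounded and measurable. The ratio $h_v/h_x$ is arbitrary. We
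set $\beta=0$ and omit all terms containing $\beta$.
\end{itemize}
Regime (H) includes hard spheres in every dimension, for which $\kappa=1$ and
$b$ is a multiple of $\sin^{3-d}(\vartheta/2)$. The condition $Rh_x\to0$
already appears in \cite{Wu}. The last condition in \eqref{mesh} controls the
errors in energy and momentum made by the discrete collisions.

\subsection{The limiting functional}

Write $g^\sharp(t,x,v)=g(t,x+tv,v)$.

\begin{definition}[Path--flux pair]\label{def:pair}
A pair $(g,Q)$ consists of a narrowly continuous path of densities $g_t\ge0$
on $\D$ and a measurable function $Q\ge0$ on $[0,T]\times\cC$. We require that
$\int_0^T(\pi_iQ)^\sharp dt<\infty$ almost everywhere for each $i$, and that
\begin{equation}\label{mild}
 g_t^\sharp=g_0+\int_0^t(\Div Q)^\sharp\,ds\quad\text{a.e., for every }t .
\end{equation}
We set $\cI_B(g)=\inf\{\sH(Q|a_g):(g,Q)\text{ is a pair}\}$, with
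$\inf\varnothing=+\infty$.
\end{definition}

If $Q\in L^1$, then \eqref{mild} is equivalent to the weak form of
$(\partial_t+v\cdot\nabla_x)g=\Div Q$, and $g\in C([0,T];L^1)$. The definition
also makes sense for paths of infinite activity.

\begin{definition}[Hidden energy]\label{def:budget}
An energy budget for $g$ consists of a number $\bar E$ and a finite measure
$\Sigma$ on $[0,T]\times\T^d$, with values in the nonnegative symmetric
matrices, such that
\begin{gather}
 E(g_t)\,dt+\tfrac12\tr\Sigma(dt\times\T^d)\le\bar E\,dt,\label{budget1}\\
 \partial_t\int vg\,dv+\dv_x\Big(\int v\otimes v\,g\,dv+\Sigma\Big)=0
 \quad\text{in }\mathcal D'((0,T)\times\T^d).\label{budget2}
\end{gather}
The hidden energy $\cE(g)$ is the infimum of $\bar E-E(g_0)$ over all budgets.
\end{definition}

For a continuous path, \eqref{budget1} and lower semicontinuity give
$\sup_tE(g_t)\le\bar E$, so $\cE\ge0$. If moreover $g$ does not depend on $x$,
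then
\begin{equation}\label{Ehom}
 \cE(g)=\begin{cases}\sup_tE(g_t)-E(g_0)
 &\text{if the energy is bounded and the momentum is constant},\\
 +\infty&\text{otherwise}.\end{cases}
\end{equation}
The limiting functional is
\begin{equation}\label{I}
 I(g)=\sH(g_0|F)+\cI_B(g)+\beta\,\cE(g).
\end{equation}

\begin{definition}[Admissible path]\label{def:adm}
A path of densities $g$ is admissible if
\begin{equation}\label{adm}
 \rho_0[g]\in L^p([0,T]\times\T^d),\qquad \rho_1[g]\in L^s([0,T]\times\T^d),
 \qquad \frac1p+\frac1s<1 .
\end{equation}
In regime {\rm(C)} we also require either that $B\le C|v-v_*|^\kappa$ for some
$\kappa\in(0,1]$, or that $g\in L^q([0,T]\times\D)$ for some $q>2$.
\end{definition}

H\"older's inequality gives finite activity when $1/p+1/s\le1$, and
\eqref{adm} excludes only the endpoint. In regime (C), condition \eqref{adm}
says that $\rho_0\in L^p$ for some $p>2$. In regime (H), the inequality
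$\rho_1^2\le\rho_0\rho_2$ shows that a path with $I(g)<\infty$ is admissible if
$\rho_0\in L^p$ for some $p>3$. This covers every spatially homogeneous path
with $I(g)<\infty$.

\subsection{Main results}

\begin{theorem}[Continuum limit of the rate function]\label{thm:main}
In either regime the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item Every sequence with $\sup_h\cI_h(f^h)<\infty$ is relatively compact in
$\mathscr X_T$.
\item For every $g\in\mathscr X_T$ and every sequence $f^h\to g$ in
$\mathscr X_T$, we have $\liminf_h\cI_h(f^h)\ge I(g)$.
\item If $g$ is admissible, or if $I(g)=+\infty$, there is a sequence
$f^h\to g$ with $\cI_h(f^h)\to I(g)$. When $I(g)<\infty$, it can be chosen to
converge in $C([0,T];L^1(\D))$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Comparison with the hard-sphere action]\label{thm:compare}
\leavevmode
\begin{enumerate}[label={\rm(\roman*)}]
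\item On all paths of finite activity, $I=I_{\rm HS}+\beta\cE$. Moreover,
$\cE(g)=0$ if $E(g_0)<\infty$ and $g$ has a flux with
$\int Q\,(1+|v|^2+|v_*|^2)<\infty$.
\item In regime {\rm(H)} there is a smooth, positive, stationary admissible
path with $I_{\rm HS}(g)<I(g)<\infty$. There is also a smooth positive
homogeneous path with $I_{\rm HS}(g)<\infty=I(g)$.
\item In regime {\rm(C)}, suppose that $B$ is bounded below by a positive
constant for small $v,v_*$. Then there is a path $g$ with
$I_{\rm HS}(g)=+\infty$ that is the limit, along a subsequence of meshes, of
paths with bounded $\cI_h$.
\end{enumerate}
\end{theorem}

By part (i), in regime (H) the $\Gamma$-limit equals $I_{\rm HS}$ at every
path that has a Gaussian upper bound and is driven by a bounded multiplier
$Q/a_g$. This removes the cutoff from \cite[Theorem~2.4]{Wu}. Parts (ii) and
(iii) disprove $\Gamma$-convergence to $I_{\rm HS}$ on the whole space. The
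first path in (ii) has constant energy, so its additional cost comes entirely
from the hidden stress.

\begin{corollary}[Joint limit]\label{cor:ldp}
In either regime there are numbers $\varepsilon_*(h)>0$ with the following
property. If $0<\varepsilon=\varepsilon(h)\le\varepsilon_*(h)$, then for all
closed $\mathcal F$ and open $\mathcal O$ in $\mathscr X_T$,
\begin{align*}
 \limsup_h\varepsilon\log\mathbb P(f^{\varepsilon,h}\in\mathcal F)
 &\le-\inf_{\mathcal F}I,\\
 \liminf_h\varepsilon\log\mathbb P(f^{\varepsilon,h}\in\mathcal O)
 &\ge-\inf\{I(g):g\in\mathcal O\text{ admissible}\}.
\end{align*}
\end{corollary}

The hard-sphere Kac walk is the system of $N$ velocities in which each
unordered pair collides at rate $N^{-1}B\,d\sigma$, where $B$ is the
hard-sphere kernel. We identify measures on $\R^d$ with homogeneous measures
on $\D$.

\begin{theorem}[Full LDP for the Kac walk]\label{thm:kac}
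Let the initial velocities be independent with density
$F=(\beta/2\pi)^{d/2}e^{-\beta|v|^2/2}$. Then the empirical measure of the
hard-sphere Kac walk satisfies an LDP on $D([0,T];\mathcal P(\R^d))$ with speed
$N$ and good rate function $I$, given by \eqref{I} and \eqref{Ehom}.
\end{theorem}

\begin{remark}
We do not know whether Theorem~\ref{thm:main}{\rm(iii)} holds at
nonadmissible paths with $I(g)<\infty$. At those paths only the lower bound is
proved.
\end{remark}

We will repeatedly use the elementary inequalities
\begin{equation}\label{fenchel}
 QY\le\sh(Q|a)+a(e^Y-1)\quad(Y\in\R),\qquad
 |Q-a|\le\sh(Q|a)+2\sqrt{a\,\sh(Q|a)} .
\end{equation}
The second follows from $(\sqrt Q-\sqrt a)^2\le\sh(Q|a)$. We will also use the
decomposition, valid for densities of finite energy,
\begin{equation}\label{S}
 \sH(g_0|F)=\mathsf S(g_0)+\beta E(g_0),\qquad
 \mathsf S(g_0)=\int(g_0\log g_0-g_0+F+\upsilon g_0),
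\end{equation}
where $\upsilon=-\log F-\beta|v|^2/2$ is bounded.

\section{Compactness and the lower bound}\label{sec:lower}

In this section $\sup_h\cI_h(f^h)<\infty$, and $(j^h,Q^h)$ attains the infimum
in \eqref{Ih} up to $o(1)$. We often drop the index $h$. Constants do not
depend on $h$.

\subsection{A priori estimates}

\begin{lemma}\label{lem:apriori}
We have
\begin{gather}
 \sup_t\int f_t\,(1+|v|^2+|\log f_t|)\le C,\label{entropy}\\
 \frac1{h_x}\sum_n\sH(j_n|w_n\tau_nf)+\sH(Q|\tfrac12B_hf'f_*')\le C,
 \label{reverse}\\
 \int\big(|j_n-w_nf|+w_n|\tau_nf-f|\big)\le C\sqrt{h_x},\qquad
 \int\lv|j_n-w_nf|\le C\sqrt{Rh_x}.\label{hellinger}
\end{gather}
In regime {\rm(H)}, moreover,
\begin{equation}\label{energy}
 Rh_v\|Q\|_1\to0,\qquad \sup_t|E(f_t)-E(f_0)|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $Rh_v$ is bounded, $P_hF\le Ce^{-\beta|v|^2/2}$. Thus \eqref{fenchel}
with $Y=1+\beta|v|^2/4$ bounds the mass and energy of $f_0$, and
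$\int f_0\log f_0\le C$ follows. Mass is conserved, so
$\rho_0[f]\le Ch_x^{-d}$. In regime (H) this gives
$\|Q\|_1\le C+C\|a_f^h\|_1\le CRh_x^{-d}$. The function $\varphi=P_h|v|^2$
satisfies $|\Delta\varphi|\le8Rh_v$ on $\cC_R$. Hence \eqref{energy} follows
from \eqref{skeleton} and \eqref{mesh}. The energy is therefore bounded in
both regimes.

Let $A_t(f)$ be the expression in braces in \eqref{Ih}, and $A_t^*(f)$ the
left side of \eqref{reverse}, both restricted to $[0,t]$. For $\eta>0$ the
path $f^\eta=f+\eta\one_{\D_h}$ solves \eqref{skeleton} with the same fluxes.
Apply the chain rule to $\int f^\eta\log f^\eta$ and use
\[
 Q\log(a'/a)=\sh(Q|a)-\sh(Q|a')+a'-a
\]
for each flux. The terms $a'-a$ integrate to zero, because the integrals are
invariant under $\tau_n$ and $\iota$. We obtain
\[
 \int f_t^\eta\log f_t^\eta+A_t^*(f^\eta)=\int f_0^\eta\log f_0^\eta+A_t(f^\eta).
\]
Since $\sh(Q|a')\le\sh(Q|a)+a'-a$ for $a'\ge a$, we have
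$\limsup_{\eta\to0}A_t(f^\eta)\le A_t(f)$. Fatou's lemma gives
$\int f_t\log f_t+A_t^*(f)\le C$. Mass and energy control the negative part of
$f_t\log f_t$, so \eqref{entropy} and \eqref{reverse} follow.

Finally, apply the second inequality in \eqref{fenchel} to $j_n$, with
$a=w_nf$ and with $a=w_n\tau_nf$. Since $\int w_nf\le C$ and
$\int\lv^2w_nf\le CR$, the Cauchy--Schwarz inequality gives \eqref{hellinger}.
\end{proof}

For $K\in\mathbb N$ define
\[
 \theta_K(s)=\min\Big\{1,\Big(2-\frac{\log^+s}K\Big)^+\Big\},\qquad
 u_K^h=\int_0^{f^h}\theta_K(s)\,ds .
\]
The function $\theta_K$ increases with $K$, equals $1$ on $[0,e^K]$, vanishes
beyond $e^{2K}$, and satisfies $|s\theta_K'(s)|\le1/K$. We have
$f\theta_K(f)\le u_K\le f$, and \eqref{entropy} gives
\begin{equation}\label{trunc}
 \sup_t\|f_t-f_t\theta_K(f_t)\|_1\le C/K .
\end{equation}

\begin{lemma}\label{lem:renorm}
Let $\varphi(x,v)$ be bounded and measurable, with two bounded derivatives in
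$x$. Then
\begin{equation}\label{renorm}
 \frac d{dt}\langle u_K,\varphi\rangle
 =\langle u_K,\bar v\cdot\nabla_x\varphi\rangle
 +\langle\theta_K(f)\Div Q,P_h\varphi\rangle+\langle\mu_K,\varphi\rangle
 +\mathcal R_t(\varphi).
\end{equation}
Here $\|\mu_K\|_{L^1([0,T]\times\D)}\le C/K$ and
$|\mathcal R_t(\varphi)|\le\chi_h(t)\big(\sqrt{h_x}\|\nabla_x\varphi\|_\infty
+h_x\|\nabla_x^2\varphi\|_\infty\big)$, with $\int_0^T\chi_h\le C$.
\end{lemma}

\begin{proof}
Write $\theta=\theta_K(f)$ and $\phi=P_h\varphi$. By the chain rule, the left
side of \eqref{renorm} equals the right side of \eqref{skeleton} tested with
$\theta\phi$. The collision term has the stated form. For the transport term,
put $\Psi=f\theta-u_K=\int_0^fs\theta_K'(s)\,ds$ and
\[
 m_n=j_n(\tau_n\theta-\theta)-w_n(\tau_n\Psi-\Psi)
 =\int_f^{\tau_nf}(j_n-w_ns)\theta_K'(s)\,ds .
\]
Summation by parts gives
\[
 \langle j_n,D_n(\theta\phi)\rangle
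 =\langle w_nu_K+(j_n-w_nf)\theta,D_n\phi\rangle
 +h_x^{-1}\langle m_n,\tau_n\phi\rangle .
\]
On the right we may replace $\phi$ by $\varphi$. After summing over $n$,
Taylor's formula and \eqref{hellinger} turn the first term into
$\langle u_K,\bar v\cdot\nabla_x\varphi\rangle+\mathcal R_t(\varphi)$.

The function $s\mapsto\sh(j_n|w_ns)$ is convex and nonnegative, with
derivative $w_n-j_n/s$. Its variation on an interval is at most the sum of its
values at the endpoints. Therefore
\[
 |m_n|\le K^{-1}\big[\sh(j_n|w_nf)+\sh(j_n|w_n\tau_nf)\big].
\]
By \eqref{reverse}, $\mu_K=h_x^{-1}\sum_n\tau_{-n}m_n$ has the stated bound.
\end{proof}

\begin{lemma}\label{lem:compact}
Along a subsequence the following hold, for all $V<\infty$.
\begin{enumerate}[label={\rm(\alph*)}]
\item For all $K$ and $i$, the functions $\theta_K(f^{(i)})Q^h$ converge weakly
in $L^1(\{|v^{(i)}|\le V\})$ to a limit $Q_{K,i}$.
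\item There is a narrowly continuous path of densities $g$ such that
$f_t^h\to g_t$ narrowly, uniformly in $t$, and weakly in $L^1$ for each $t$.
\item If $y^h\to y$ weakly-$*$ in $L^\infty([0,T]\times\D)$, then
$B_hy^hf_*^h\to Byg_*$ weakly in $L^1(\{|v|\le V\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{entropy}, the family $\lv f^h$ is uniformly integrable and
tight. So is $Bf_*^h$ on $\{|v|\le V\}$. For constant $Y>0$, \eqref{fenchel}
gives
\[
 \theta_K(f)Q\le Y^{-1}\sh(Q|a_f^h)+Y^{-1}e^{Y+2K}Bf_* .
\]
As $Y$ is arbitrary, the Dunford--Pettis theorem applies for $i=1$. The other
cases follow from the collision symmetries, using \eqref{reverse} for $i=3,4$.

(b) For $\varphi\in C_c^\infty$, equations \eqref{trunc} and \eqref{renorm}
and the uniform integrability just proved give
\[
 \lim_{\eta\to0}\limsup_h\sup_{|t-s|\le\eta}
 |\langle f_t^h-f_s^h,\varphi\rangle|\le C\|\varphi\|_\infty/K .
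\]
Since $K$ is arbitrary, the limit is zero. The Arzel\`a--Ascoli theorem and
\eqref{entropy} prove (b).

(c) We first show that $\int\psi f^hdv$ is relatively compact in
$L^1([0,T]\times\T^d)$ for every bounded $\psi(v)$. By \eqref{entropy} and
\eqref{trunc}, we may replace $f$ by $u=u_K$ and assume that $\psi$ is
supported in $U=\{|v|\le V,\ \min_r|v_r|\ge\delta\}$.

For small $h$ and each $r$, one of $w_{\pm\mathbf e_r}$ is at least $\delta/2$
at each point of $U\cap\Bb_R$. By \eqref{hellinger}, the total variation of $u$
in $x$, integrated over $[0,T]\times U$, is at most $C_\delta h_x^{-1/2}$. Let
$u^\epsilon$ be the mollification of $u$ in $x$ at scale $\epsilon\sqrt{h_x}$,
extended by zero outside $[0,T]$. Then
$\|u-u^\epsilon\|_{L^1(v\in U)}\le C_\delta\epsilon$. By \eqref{renorm},
$(\partial_t+\bar v\cdot\nabla_x)u^\epsilon$ is a measure on $\{v\in U\}$ with
mass at most $C_{K,V,\epsilon}$. Hence
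\[
 u^{\epsilon,\lambda}(t,x,v)=\frac1\lambda\int_0^\lambda
 u^\epsilon(t-s,x-s\bar v,v)\,ds
\]
satisfies
$\|u^\epsilon-u^{\epsilon,\lambda}\|_{L^1(v\in U)}\le C_{K,V,\epsilon}\lambda$.

In the Fourier variables $(\tau,\xi)$ of $(t,x)$, this last averaging is a
multiplier bounded by $\min\{1,2/(\lambda|\tau+\xi\cdot\bar v|)\}$. Since
$|v-\bar v|\le h_v$, the set of $v\in U\cap\Bb_R$ with
$|\tau+\xi\cdot\bar v|\le\eta|(\tau,\xi)|$ has measure at most
$C_V(\eta+h_v)$. The Cauchy--Schwarz inequality and $0\le u\le e^{2K}$ give
\[
 \int_{|(\tau,\xi)|>M}\Big|\int\psi\,\widehat{u^{\epsilon,\lambda}}\,dv\Big|^2
 \le C_{K,V,\psi}\big(\eta+h_v+(\lambda\eta M)^{-2}\big).
\]
Thus $\int\psi u^{\epsilon,\lambda}dv$ is relatively compact in $L^2$. Letting
$\lambda\to0$ and then $\epsilon\to0$ proves the claimed compactness.

Consequently $\int\psi f^hdv\to\int\psi g\,dv$ in $L^1$. The sequence
$y^hf_*^h$ is weakly compact in $L^1(\{|v|\le V\})$, and testing with products
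$\varphi(t,x,v,\sigma)\psi(v_*)$ identifies its limit as $yg_*$. Since
$B_h\to B$ almost everywhere and $Bf_*^h$ is uniformly integrable and tight,
(c) follows.
\end{proof}

\subsection{The liminf inequality}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
Part (i) is Lemma~\ref{lem:compact}(b). For (ii), we may pass to a subsequence
along which $\cI_h(f^h)$ has a finite limit and Lemma~\ref{lem:compact} holds.
We may also assume that $u_K^h$ and $f^h\theta_K(f^h)$ have weak-$*$ limits
$\bar u_K$ and $\bar y_K$. Then $\bar y_K\le\bar u_K\le g$, and both increase
to $g$ by \eqref{trunc}.

\medskip\noindent\textbf{Step 1: the limiting flux.}
The functions $Q_{K,i}$ increase with $K$. For all $i,j,K,K'$,
\[
 \theta_K(f^{(i)})Q^h\le\theta_{K'}(f^{(j)})Q^h
 +\theta_K(f^{(i)})Q^h\one_{\{f^{(j)}>e^{K'}\}} .
\]
Within a bounded set of collisions, $\{f^{(j)}>e^{K'}\}$ has measure
$O(e^{-K'})$. By uniform integrability, the last term is small in
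$L^1_{\rm loc}$ for large $K'$, uniformly in $h$. Hence $Q:=\sup_KQ_{K,i}$ does
not depend on $i$.

The function $\sh$ is jointly convex, lower semicontinuous and homogeneous of
degree one. Lemma~\ref{lem:compact}(a) and (c) therefore give
\begin{equation}\label{costK}
 \sH(Q_{K,1}|\tfrac12B\bar y_Kg_*)
 \le\liminf_h\int\theta_K(f)\,\sh(Q^h|a_f^h)\le\liminf_h\sH(Q^h|a_f^h).
\end{equation}
The symmetric bound holds for $Q_{K,2}$. By Fatou's lemma,
\begin{equation}\label{costlim}
 \sH(Q|a_g)\le\liminf_h\sH(Q^h|a_f^h).
\end{equation}

\noindent\textbf{Step 2: the limiting equation.}
Put $S_K^-=\pi_1Q_{K,1}+\pi_2Q_{K,2}$ and $S_K^+=\pi_3Q_{K,3}+\pi_4Q_{K,4}$.
Test \eqref{renorm} with $\varphi(x-tv,v)$, where $\varphi\in C_c^\infty$, and
integrate in time. Using \eqref{trunc} at the endpoints, we obtain in the
limit
\begin{equation}\label{almost}
 \Big\|g_t^\sharp-g_0-\int_0^t(S_K^+-S_K^-)^\sharp ds\Big\|_1\le\frac CK
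 \qquad\text{for every }t .
\end{equation}

Next take $\varphi\ge0$, integrate over $[s,T]$, drop the gain term and average
in $s$. Along a subsequence, $\int_0^T|\mu_K|^\sharp dt$ converges vaguely to a
measure of mass at most $C/K$. All other terms in the limit are functions, so
this measure can be replaced by the density $\omega_K$ of its absolutely
continuous part. Thus
\[
 \bar u_K^\sharp(s)\le g_T^\sharp+\omega_K+\int_s^T(S_K^-)^\sharp dt
 \quad\text{a.e.}
\]
By \eqref{fenchel} and \eqref{costK}, $S_K^-\le\delta_K+C\nu\bar u_K$, where
$\delta_K$ is bounded in $L^1$ and
$\nu=\int Bg_*\,dv_*d\sigma\le C\lv\rho_1[g]$. In particular,
$\int_0^T\nu^\sharp dt<\infty$ almost everywhere. Gronwall's lemma yields
\[
 \bar u_K^\sharp\le Z_K\exp\Big(C\int_0^T\nu^\sharp dt\Big),\qquad
 Z_K=g_T^\sharp+\omega_K+\int_0^T\delta_K^\sharp dt .
\]
By Fatou's lemma, $\liminf_KZ_K<\infty$ almost everywhere. So $g$ is
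essentially bounded on almost every characteristic. By \eqref{fenchel} and
\eqref{costlim}, $\pi_1Q+\pi_2Q$ is then integrable on almost every
characteristic. Now let $K\to\infty$ in \eqref{almost}, using monotone
convergence. The case $t=T$ shows that $\pi_3Q+\pi_4Q$ is integrable there as
well, and the general case gives \eqref{mild}. Hence $(g,Q)$ is a pair.

\medskip\noindent\textbf{Step 3: the energy budget in regime (H).}
Along a subsequence $E(f_0^h)\to\bar E$, and the matrices
$\int\bar v\otimes\bar vf^hdv$ converge as measures on $[0,T]\times\T^d$. Write
the limit as $\int v\otimes v\,g\,dv+\Sigma$. Truncating in $v$ shows that
$\Sigma\ge0$, and \eqref{energy} gives \eqref{budget1}.

Let $\psi(t,x)$ be a smooth vector field with compact support in time, and test
\eqref{skeleton} with $P_h(v\cdot\psi)$. The collision term is
$O(h_v\|Q^h\|_1)=o(1)$. By \eqref{hellinger}, the transport term is
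$\int f^h\,\bar v\otimes\bar v:\nabla\psi+O(\sqrt{Rh_x})$. This proves
\eqref{budget2}, so $\bar E-E(g_0)\ge\cE(g)$.

\medskip\noindent\textbf{Step 4: the initial cost.}
Use \eqref{S} on $\D_h$, with $P_hF$ in place of $F$. The corresponding
functions $\upsilon_h$ are uniformly bounded and converge to $\upsilon$ locally
in measure. The integral $\int f\log f$ is lower semicontinuous under weak
$L^1$ convergence with bounded energy. Hence
\[
 \liminf_h\sH(f_0^h|P_hF)\ge\mathsf S(g_0)+\beta\bar E
 \ge\sH(g_0|F)+\beta\cE(g).
\]
Adding \eqref{costlim} completes the proof.
\end{proof}

\section{Analysis of the continuum rate function}\label{sec:analysis}

We measure fluxes by
\[
 \mathcal N(Q)=\int|Q|\log(\varpi+|Q|),\qquad \varpi=e+|v|+|v_*|+B+B^{-1},
\]
with the convention $0\cdot\infty=0$. The integrand is convex in $Q$, and
$\mathcal N(Q+J)\le C(\mathcal N(Q)+\mathcal N(J))$.

\subsection{Integrability of the flux}

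Write $\xi=v-v_*$. The substitution
$\sigma=2(\xi\cdot\omega)\omega/|\xi|-\xi/|\xi|$ has Jacobian
$2^{d-1}(|\xi\cdot\omega|/|\xi|)^{d-2}\le2^{d-1}$. Hence, for $\varphi\ge0$,
\begin{equation}\label{omega}
 \int\varphi(v')\,d\sigma=\int\varphi(v_*')\,d\sigma
 \le C\int_{\mathbb S^{d-1}}\varphi\big(v_*+(\xi\cdot\omega)\omega\big)\,d\omega .
\end{equation}

\begin{lemma}\label{lem:gain}
Let $0<\kappa\le1$ and $\alpha=\kappa/(3d)$. For every $v_*$ and every
measurable $A\subset\R^d$,
\[
 \int\min\{1,|v-v_*|\}^\kappa\,\one_A(v)\one_A(v')\,dv\,d\sigma
 \le C|A|^{1+\alpha}.
\]
\end{lemma}

\begin{proof}
We may assume that $v_*=0$ and $0<|A|\le1$. Use \eqref{omega}, and put
$\delta=|A|^{1/(3d)}$. The set of $\omega$ with $|v\cdot\omega|\le\delta$ has
measure at most $C\min\{1,\delta/|v|\}$. It therefore contributes at most
$C\delta^\kappa|A|$.

Let $X(s,\omega)$ be the area of $A\cap\{v\cdot\omega=s\}$. Then
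\[
 \int X^2\,ds\,d\omega=c_d\int_{A\times A}\frac{du\,dv}{|u-v|}\le C|A|^{2-1/d}.
\]
By the Cauchy--Schwarz inequality, the remaining contribution is at most
\[
 C\int_{|s|>\delta}\one_A(s\omega)X(s,\omega)\,ds\,d\omega
 \le C(|A|\delta^{1-d})^{1/2}|A|^{1-1/(2d)}=C|A|^{1+(d-1)/(3d)} .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:log}
Let $(g,Q)$ be a pair. Suppose that $g$ is admissible, that
$\sup_tE(g_t)<\infty$, and that $\sH(g_0|F)+\sH(Q|a_g)<\infty$. Then
\[
 \sup_t\int g_t\log^+g_t<\infty\qquad\text{and}\qquad\mathcal N(Q)<\infty .
\]
\end{proposition}

\begin{proof}
Since $\rho_2\in L^1$ and
$\rho_{1+\epsilon}\le\rho_1^{1-\epsilon}\rho_2^\epsilon$, condition
\eqref{adm} and H\"older's inequality give
\begin{equation}\label{holder}
 \int(1+\rho_0)^\epsilon\rho_0\,\rho_{1+\epsilon}<\infty
 \qquad\text{for all small }\epsilon>0 .
\end{equation}
Put $Z=(1+\rho_0)^3(1+b)\varpi$, with $b=1$ in regime (C). By \eqref{holder},
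$\int a_gZ^\epsilon<\infty$ for small $\epsilon$. Hence \eqref{fenchel} gives
$\int Q\log Z<\infty$, and in particular $Q\in L^1$. Let $\Lambda=\log^+g$.
Below, $i\in\{1,2\}$ and $j\in\{3,4\}$.

\medskip\noindent\textbf{Step 1: upward jumps of $\Lambda$.}
Fix $v_*$ and $\sigma$, and let $\zeta=1+\sigma\cdot\xi/|\xi|$. On
$\{\zeta>0\}$ the map $v\mapsto v'$ is injective, with Jacobian
$2^{-d}\zeta$. Young's inequality gives
\[
 Bg^{1-\epsilon}(g')^\epsilon
 \le B^{1/(1-\epsilon)}\zeta^{-\epsilon/(1-\epsilon)}g+\zeta g' .
\]
For small $\epsilon$, the integral in $\sigma$ of the coefficient of $g$ is at
most $C\langle\xi\rangle^{1+2\epsilon}$. Multiplying by $g_*$ and integrating,
we get $\int a_g(g'/g)^\epsilon\le C\int\rho_0\rho_{1+2\epsilon}<\infty$. The
same holds for the other choices of $i,j$. Since
$(\Lambda^{(j)}-\Lambda^{(i)})^+\le\log^+(g^{(j)}/g^{(i)})$, inequality
\eqref{fenchel} yields
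\[
 \int Q\,(\Lambda^{(j)}-\Lambda^{(i)})^+<\infty .
\]

\noindent\textbf{Step 2: downward jumps.}
Let $\Lambda_M=\min\{\Lambda,M\}$ and
$\Phi_M(s)=\int_0^s\min\{\log^+r,M\}\,dr$. The chain rule along
characteristics gives
\[
 \int\Phi_M(g_t)-\int\Phi_M(g_0)
 =\frac12\sum_{i,j}\int_0^t\!\!\int Q\,(\Lambda_M^{(j)}-\Lambda_M^{(i)}).
\]
By Step 1, the positive parts on the right are bounded uniformly in $M$ and
$t$. Also $0\le\Phi_M(g_0)\le g_0\log^+g_0\in L^1$. Letting $M\to\infty$ proves
the entropy bound, and shows that
\begin{equation}\label{osc}
 \int Q\,|\Lambda^{(j)}-\Lambda^{(i)}|<\infty .
\end{equation}

\noindent\textbf{Step 3: collisions that nearly preserve $\Lambda$.}
In regime (C), if $g\in L^q$ with $q>2$, then $\int a_gg^\epsilon<\infty$ for
small $\epsilon$, so $\int Q\Lambda^{(1)}<\infty$. In all other cases
$B\le C\min\{1,|\xi|\}^\kappa(1+b)\varpi$. Put $\lambda=1-\alpha/3$ and
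\[
 \Omega_k=\{k\le\Lambda^{(1)}<k+1,\ \Lambda^{(3)}>\lambda k\},\qquad
 \Omega=\bigcup_{k\ge1}\Omega_k .
\]
For fixed $(t,x)$, the set $A=\{v:g>e^{\lambda k}\}$ has measure at most
$\rho_0e^{-\lambda k}$. On $\Omega_k$ it contains both $v$ and $v'$. By
Lemma~\ref{lem:gain},
\[
 \int_{\Omega_k}\frac{a_g}Z
 \le C\int\frac{e^k\rho_0\,(\rho_0e^{-\lambda k})^{1+\alpha}}{(1+\rho_0)^3}\,dt\,dx
 \le Ce^{-\alpha k/2}.
\]
Now \eqref{fenchel} with $Y=\alpha\Lambda^{(1)}/4-\log Z$ shows that
$\int_\Omega Q\Lambda^{(1)}<\infty$. Outside $\Omega$ we have
$\Lambda^{(1)}\le1+6\alpha^{-1}|\Lambda^{(1)}-\Lambda^{(3)}|$, so \eqref{osc}
applies.

In every case $\int Q\Lambda^{(1)}<\infty$, and then
$\int Q\Lambda^{(2)}<\infty$ by \eqref{osc}. The conclusion follows from
\[
 Q\log^+Q\le\sh(Q|a_g)+Q\,(1+\log\varpi+\Lambda^{(1)}+\Lambda^{(2)}).\qedhere
\]
\end{proof}

\subsection{Approximation by tame pairs}

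Let $G(v)=\lv^{-d-3}$. It has finite energy, and $\log(1/G)$ grows only
logarithmically.

\begin{lemma}\label{lem:usc}
Suppose that $g^n\ge\delta G$ for a fixed $\delta>0$, that $g^n\to g$ and
$a_{g^n}\to a_g$ in $L^1$, and that $Q^n,Q\ge0$ satisfy $\mathcal N(Q)<\infty$
and $\mathcal N(Q^n-Q)\to0$. Then
\[
 \limsup_n\sH(Q^n|a_{g^n})\le\sH(Q|a_g)<\infty .
\]
\end{lemma}

\begin{proof}
We may assume convergence almost everywhere. Write
\[
 \sH(Q^n|a_{g^n})=\sH(Q^n|a_{\delta G})+\int(a_{g^n}-a_{\delta G})
 -\int Q^n\log\frac{a_{g^n}}{a_{\delta G}} .
\]
Since $\sh(Q|a_{\delta G})\le C_\delta Q\log(\varpi+Q)+a_{\delta G}$, the first
term has a finite limit $\sH(Q|a_{\delta G})$, by generalized dominated
convergence. The second term converges by assumption. The last integrand is
nonnegative, so Fatou's lemma applies.
\end{proof}

To check the convergence of the activities we will use
\begin{equation}\label{activity}
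 \|a_g-a_f\|_1\le C\int\big(\rho_0[|g-f|]\,\rho_1[g+f]
 +\rho_1[|g-f|]\,\rho_0[g+f]\big).
\end{equation}

\begin{definition}[Tame pair]
A pair $(g,Q)$ is tame if $Q$ vanishes outside some $\cC_W$,
$\mathcal N(Q)<\infty$, $g\ge\delta G$ for some $\delta>0$, and
$|\nabla_x^kg|\le\bar g(v)$ for $k=0,1,2$, where
\begin{equation}\label{gbar}
 \int\bar g\,(\lv^2+\log^+\bar g)\,dv<\infty .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:dense}
Let $g$ be admissible with $I(g)<\infty$. There are tame pairs $(g^n,Q^n)$
such that $g^n\to g$ in $C([0,T];L^1)$ and
\[
 \limsup_n\big[\sH(g_0^n|F)+\sH(Q^n|a_{g^n})\big]\le I(g).
\]
If $g$ does not depend on $x$, the pairs can be chosen not to depend on $x$.
\end{proposition}

\begin{proof}
Choose a flux $Q$ and, in regime (H), a budget $(\bar E,\Sigma)$ such that
\[
 \mathcal J=\mathsf S(g_0)+\beta\bar E+\sH(Q|a_g)
\]
is arbitrarily close to $I(g)$. Proposition~\ref{prop:log} applies to $(g,Q)$.
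We make three modifications, keeping the same letters for the modified
objects. Each moves $g$ arbitrarily little in $C([0,T];L^1)$ and increases
$\mathcal J$ arbitrarily little. If $g$ is homogeneous, we begin by averaging
$Q$ and $\Sigma$ in $x$. Every later operation preserves homogeneity.

\medskip\noindent\textbf{Step 1: a positive background.}
Replace $g$ by $g+\delta G$ and $\bar E$ by $\bar E+\delta E(G)$, keeping $Q$
and $\Sigma$. The dynamical cost increases by at most
$\int(a_{g+\delta G}-a_g)=O(\delta)$. Also
$\mathsf S(g_0+\delta G)\to\mathsf S(g_0)$, by dominated convergence. From now
on $\delta$ is fixed.

\medskip\noindent\textbf{Step 2: smoothing in space and time.}
First convolve $g$, $Q$ and $\Sigma$ with a mollifier in $x$. This preserves
\eqref{mild}, the budget, and the bound $g\ge\delta G$. By Jensen's inequality
it does not increase $\int g_0\log g_0$. The weight $\varpi$ does not depend on
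$(t,x)$, so Jensen's inequality and generalized dominated convergence show that
the fluxes converge with respect to $\mathcal N$. The activities converge by
\eqref{activity} and \eqref{adm}, where we may take $p,s<\infty$. Hence
Lemma~\ref{lem:usc} applies. After this operation $\rho_2[g]$ is bounded.

Next extend $g$ to $t\in[-1,0]$ by free transport, with $Q=0$ and $\Sigma=0$
there. The bound on $\rho_2$ persists. Condition \eqref{budget1} persists
because $E(g_0)\le\bar E$, and \eqref{budget2} holds across $t=0$ because the
momentum density is weakly continuous. Convolve in time with a mollifier
supported in a short interval $(0,\eta)$. The new initial datum is an average
of freely transported copies of $g_0$, so the preceding arguments apply again.

Now $\Sigma$ is smooth, and $|\nabla_{t,x}^kg|\le C_k\bar g(v)$ for every $k$.
Here $\bar g$ is the integral of the unsmoothed path over $[-1,T]\times\T^d$.
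It satisfies \eqref{gbar}, by Proposition~\ref{prop:log} and Jensen's
inequality. In regime (C) the pair is tame, and the proof is complete.

\medskip\noindent\textbf{Step 3: a reservoir of fast particles.}
In regime (H), let $\Pi=\int v\otimes v\,g\,dv$. Increase $\bar E$ slightly,
and add to $\Sigma$ a positive time-dependent multiple of the identity, so that
\[
 \Sigma\ge c\,\mathrm{Id},\qquad \int\tr(\Pi+\Sigma)\,dx=2\bar E
 \quad\text{for all }t,
\]
with $c>0$. Solving a Poisson equation on $\T^d$ then gives a smooth vector
field $k$ with
\begin{equation}\label{heat}
 \partial_t\tr(\Pi+\Sigma)+\dv k=0 .
\end{equation}
For large $V$, put $W=V^2$ and
\[
 (\varrho,m)=\int_{|v|\ge V}(1,v)\,g\,dv,\qquad
 A=\Sigma+\int_{|v|\ge V}v\otimes v\,g\,dv,\qquad
 \ell=k-\int_{|v|<V}v|v|^2g\,dv .
\]
These fields and all their derivatives in $(t,x)$ satisfy
$\varrho,m=O(1/V)$, $A=O(1)$ and $\ell=O(V)$. Also $A\ge c\,\mathrm{Id}$.

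We build a function with these moments from the following elements of
$C_c^\infty(\R^d)$, none of which depends on $V$.
\begin{itemize}[leftmargin=2em]
\item A radial probability density $\phi$ with identity covariance and
$\phi(0)>0$.
\item A radial function $\chi$ with $\int|v|^2\chi=0$ and $\int|v|^4\chi=d$.
Its support is so small that $\phi(A^{-1/2}v)\ge\phi(0)/2$ on it.
\item Functions $\chi_0,\dots,\chi_d$ supported in $\Bb_1$. Their moments of
order at most three vanish, except that $\int\chi_0=1$ and $\int v_r\chi_r=1$.
\end{itemize}
Define
\[
 u=\frac{\phi(A^{-1/2}v/W)}{W^{d+2}\sqrt{\det A}}
 +\frac{\ell\cdot v}{W^{d+4}}\,\chi(v/W)
 +\varrho\chi_0+\sum_{r=1}^dm_r\chi_r .
\]
Then
\begin{equation}\label{moments}
 \int u\,dv=\varrho+W^{-2},\quad \int vu\,dv=m,\quad
 \int v\otimes v\,u\,dv=A,\quad \int v|v|^2u\,dv=\ell .
\end{equation}
Since $\ell/W\to0$, the sum of the first two terms of $u$ is nonnegative for
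large $V$. The other terms are $O(1/V)$ and supported in $\Bb_1$. Therefore
\[
 g^V=g\one_{\Bb_V}+\delta G\one_{\R^d\setminus\Bb_V}+u
\]
satisfies $g^V\ge\delta G/2$ for large $V$. Moreover, $u$ is supported in
$\Bb_{CW}$, and
\begin{equation}\label{usmall}
 \|\rho_1[|g^V-g|]\|_\infty+\|u\|_\infty
 +\|(\partial_t+v\cdot\nabla_x)u\|_{L^1\cap L^\infty}=O(1/V).
\end{equation}

It remains to find a flux for $g^V$. Let
$Q^V=Q\one_{\{|v|^2+|v_*|^2<V^2\}}$, which vanishes outside $\cC_V$, and put
\[
 r=(\partial_t+v\cdot\nabla_x)g^V-\Div Q^V
 =\one_{\Bb_V}\Div(Q-Q^V)+(\partial_t+v\cdot\nabla_x)u .
\]
The path $g$ conserves mass locally, because $Q\in L^1$. Together with
\eqref{budget2}, \eqref{heat} and \eqref{moments}, this gives
$\int(1,v,|v|^2)\,r\,dv=0$ for almost every $(t,x)$.

Jensen's inequality for the probability measure proportional to
$G(v_*)\,dv_*d\sigma$, and the collision symmetries, show that every flux
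$J\ge0$ satisfies $\int\pi_iJ\log(e+\pi_iJ)\le C\mathcal N(J)$. Also
$\varpi\ge V$ wherever $Q\ne Q^V$. With \eqref{usmall}, these facts give
\[
 \int|r|\log(CW+|r|)\le C\mathcal N(Q-Q^V)+CV^{-1}\log V\longrightarrow0 .
\]
Lemma~\ref{lem:div} provides $J^V\ge0$, vanishing outside $\cC_{CW}$, with
$\Div J^V=r$ and $\mathcal N(J^V)\to0$. The pair $(g^V,Q^V+J^V)$ is tame. By
Lemma~\ref{lem:usc}, \eqref{activity} and \eqref{usmall},
\[
 \limsup_V\sH(Q^V+J^V|a_{g^V})\le\sH(Q|a_g).
\]

Finally, $E(g_0^V)\to\bar E$ by \eqref{moments}. For large $V$ we have
$g_0^V\le2g_0$ wherever $g_0^V\ge1$. Apply dominated convergence to the
positive part of $g_0^V\log g_0^V$ and Fatou's lemma to the negative part. This
gives $\limsup_V\mathsf S(g_0^V)\le\mathsf S(g_0)$. By \eqref{S},
$\limsup_V\sH(g_0^V|F)\le\mathsf S(g_0)+\beta\bar E$.
\end{proof}

\section{The continuum limit of the rate function}\label{sec:limit}

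\begin{lemma}\label{lem:discrete}
For every tame pair $(g,Q)$ there are paths $f^h\to g$ in $C([0,T];L^1)$ with
\[
 \limsup_h\cI_h(f^h)\le\sH(g_0|F)+\sH(Q|a_g).
\]
\end{lemma}

\begin{proof}
For small $h$ the flux $Q$ vanishes outside $\cC_R$. Let
$\mathcal T_h=\sum_nw_nD_{-n}$ be the upwind operator. Taylor's formula gives
\[
 |\partial_tP_hg-\mathcal T_hP_hg-P_h\Div Q|\le\epsilon_hP_h\bar g,\qquad
 \epsilon_h=C(h_v+Rh_x)\to0 .
\]
Let $f^h$ solve the linear equation
\[
 \partial_tf^h=\mathcal T_hf^h+P_h\Div Q,\qquad
 f_0^h=P_h(g_0+T\epsilon_h\bar g).
\]
The semigroup of $\mathcal T_h$ preserves order and fixes functions of $v$
alone. Hence
\[
 0\le f^h-P_hg\le2T\epsilon_hP_h\bar g .
\]
Thus $f^h\ge0$ and $f^h\to g$ in $C([0,T];L^1)$. The path $f^h$ solves
\eqref{skeleton} with fluxes $j_n=w_nf^h$ and $Q$.

Let $\tilde f^h$ equal $f^h$ on $\D_h$ and $\delta G$ on the rest of $\D$. By
Jensen's inequality on the cells,
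\[
 \cI_h(f^h)\le\sH(g_0+T\epsilon_h\bar g\,|F)+\sH(Q|a_{\tilde f^h}).
\]
The first term tends to $\sH(g_0|F)$, by \eqref{gbar}. For small $h$ we have
$\tilde f^h\ge\delta G/2$. Moreover, $\rho_1[\tilde f^h]$ is uniformly bounded
and $\rho_1[|\tilde f^h-g|]\to0$ in $L^1$. So \eqref{activity} and
Lemma~\ref{lem:usc} apply to the second term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
If $I(g)=+\infty$, every sequence converging to $g$ works, by (ii). Otherwise,
Proposition~\ref{prop:dense}, Lemma~\ref{lem:discrete} and a diagonal argument
give $f^h\to g$ in $C([0,T];L^1)$ with $\limsup_h\cI_h(f^h)\le I(g)$. Part
(ii) gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
(i) The identity is Lemma~\ref{lem:dual}. Under the moment assumptions,
\eqref{mild} can be tested with $|v|^2$ and with $v\cdot\psi(t,x)$. Both are
collision invariants, so $(E(g_0),0)$ is a budget.

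\medskip
(ii) Choose a radial $\phi\in C_c^\infty(\Bb_1)$ with $\int v_1^2\phi=1$. Put
$r_0=v_1\phi$ and $r_k(v)=2^{-k(d+1)}r_0(2^{-k}v)$. All the $r_k$ have zero
mass, zero energy and the same momentum, and
$\|r_k\|_{L^1\cap L^\infty}\le C2^{-k}$. Apply Lemma~\ref{lem:div} to
$\pm(r_k-r_{k+1})$, with $W=2^{k+1}$. We obtain fluxes $J_k^\pm\ge0$ with
$\|J_k^\pm\|_\infty+\mathcal N(J_k^\pm)\le C(k+1)2^{-k}$. Their sums $J^\pm$ are
bounded, and satisfy $\Div J^\pm=\pm v_1\phi$ and $\mathcal N(J^\pm)<\infty$.

For small $\eta>0$ consider
\[
 g=G+\eta\cos(2\pi x_1)\,\phi(v),\qquad \tilde g=G+\eta t\,v_1\phi(v).
\]
Both paths lie between $G/2$ and $2G$. Applying $\partial_t+v\cdot\nabla_x$ to
either gives $v_1\phi$ times a bounded function of $x$. So each has a flux that
is a bounded nonnegative combination of $J^+$ and $J^-$. By
Lemmas~\ref{lem:usc} and~\ref{lem:dual}, $I_{\rm HS}$ is finite at both. The
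momentum of $\tilde g$ is not constant, so $I(\tilde g)=+\infty$.

For $g$, equation \eqref{budget2} reads
$\dv(\Sigma+\eta\cos(2\pi x_1)\,\mathrm{Id})=0$. Thus the $x_1$-marginal of
$\Sigma_{11}$ has density $C-T\eta\cos(2\pi x_1)$ for some constant $C$.
Nonnegativity forces $C\ge T\eta$, and hence $\cE(g)\ge\eta/2$. Equality is
attained by $\Sigma=\eta(1-\cos(2\pi x_1))\,\mathbf e_1\otimes\mathbf e_1$.
Therefore
\[
 I(g)=I_{\rm HS}(g)+\beta\eta/2 .
\]

(iii) Suppose that $B\ge c>0$ for $|v|,|v_*|\le\delta$. For large $k$ put
$s_k=8^{-k}$, and choose points $x_k\in\T^d$ such that the balls of radius
$4s_k$ around them are disjoint. Let $g_0$ be the sum of the uniform densities
of mass $2^{-k}$ on $\{|x-x_k|<s_k,\ |v|<\delta/2\}$. Then
$\sH(g_0|F)\le C+C\sum_kk2^{-k}<\infty$. The uncontrolled discrete solutions
starting from $P_hg_0$ have $\cI_h\le\sH(g_0|F)$. By Theorem~\ref{thm:main}, a
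subsequence converges to a path $g$ starting from $g_0$ with $I(g)<\infty$.

Suppose that $g$ has finite activity. Then it has an integrable flux, so mass
and energy are locally conserved and propagate at speed at most $R$. For
$t\le s_k/R$, the ball $\{|x-x_k|<2s_k\}$ carries mass at least $2^{-k}$, and
$\int|v|^2g_t\le2^{-k}\delta^2/4$ on it. So mass at least $\frac34\,2^{-k}$ in
this ball has speed at most $\delta$. The Cauchy--Schwarz inequality gives
\[
 \int a_g\ge c'\,4^{-k}s_k^{1-d}\ge c'\,2^k
\]
for all large $k$, a contradiction. Hence $I_{\rm HS}(g)=+\infty$.
\end{proof}

\section{Large deviations}\label{sec:ldp}

\begin{proof}[Proof of Corollary~\ref{cor:ldp}]
Enumerate the meshes as $h_k$, and fix a metric on $\mathscr X_T$. The
fixed-mesh LDP has compact level sets. So we can choose $\varepsilon_*(h_k)$
such that, for $h=h_k$ and $\varepsilon\le\varepsilon_*(h_k)$,
\begin{align*}
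 \mathbb P\big(\dist(f^{\varepsilon,h},\{\cI_h\le s\})\ge1/k\big)
 &\le e^{-(s-1/k)/\varepsilon},\\
 \mathbb P\big(\dist(f^{\varepsilon,h},f)<1/k\big)
 &\ge e^{-(\cI_h(f)+1/k)/\varepsilon}.
\end{align*}
Here $s$ ranges over the first $k$ positive rationals in a fixed enumeration,
and $f$ ranges over $\{\cI_h\le k\}$. If $s<\inf_{\mathcal F}I$, then
Theorem~\ref{thm:main}(i) and (ii) show that
$\dist(\mathcal F,\{\cI_{h_k}\le s\})$ is bounded away from zero for large $k$.
This gives the upper bound. The lower bound follows by applying the second
inequality to a recovery sequence.
\end{proof}

For the Kac walk we use the following result of Basile, Benedetto, Bertini and
Caglioti \cite[Sections~3 and~6]{BBBC}. Consider a path $\mu$ of probability
measures and a finite flux measure $Q$ with $\partial_t\mu=\Div Q$. Let
$a_\mu=\frac12B\,dt\,\mu_t(dv)\mu_t(dv_*)\,d\sigma$ and
\[
 \widehat I(\mu,Q)=\sH(\mu_0|F)+\sH(Q|a_\mu)+\beta\cE(\mu),
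\]
with $\cE$ as in \eqref{Ehom}. The empirical measure and flux satisfy the
large-deviation upper bound with the good rate function $\widehat I$. They
satisfy the lower bound with the infimum restricted to fluxes with
$\int(|v|^2+|v_*|^2)\,dQ<\infty$.

In \cite[(1.4)]{BBBC} this functional is written as an infimum over an energy
$e\ge\sup_tE(\mu_t)$ and a momentum $u$. The initial cost
$A(e,u)+H_{e,u}(\mu_0)$ there equals $\sH(\mu_0|F)+\beta(e-E(\mu_0))$, which
gives the form above. Fluxes are symmetrized in \cite{BBBC}. By convexity, this
does not affect the infimum over $Q$.

\begin{proof}[Proof of Theorem~\ref{thm:kac}]
We first show that $\widehat I(\mu,Q)<\infty$ forces every $\mu_t$ to have a
density. Let $\lambda$ be the sum of $\mu_0$ and the two outgoing marginals of
$a_\mu$. Since $Q\ll a_\mu$, we have $\mu_t\ll\lambda$ for all $t$. The measure
$\mu_0$ has a density, and $B=0$ when $v=v_*$. So $\lambda$ is absolutely
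continuous with respect to a mixture of uniform measures on spheres of
positive radius.

Fix such a sphere $S$ and a velocity $v_*$. The map $(v,\sigma)\mapsto v'$ on
$S\times\mathbb S^{d-1}$ is a submersion almost everywhere. Indeed, its
derivatives in $\sigma$ span $\sigma^\perp$. Its derivative along a nonzero
tangent vector $\tau$ of $S$ has $\sigma$-component
$\frac12\tau\cdot(\sigma+\xi/|\xi|)$, which is nonzero for almost every
$\sigma$. The same holds for $v_*'$. Hence the outgoing marginals of
$\lambda\otimes\lambda\otimes d\sigma$ have densities. So do those of $a_\mu$,
and therefore so do $\lambda$ and every $\mu_t$.

It follows that $\inf_Q\widehat I(\mu,Q)=I(\mu)$. The contraction principle
gives the upper bound and the goodness of $I$.

For the lower bound, let $g$ lie in an open set $\mathcal O$, with
$I(g)<\infty$. Being homogeneous, $g$ is admissible. Take the homogeneous tame
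pairs $(g^n,Q^n)$ of Proposition~\ref{prop:dense}. Their masses $M_n$ are
constant in time and tend to $1$. Their energies are constant in time and
bounded in $n$, so $\|a_{g^n}\|_1$ and $\|Q^n\|_1$ are bounded. Dividing
$(g^n,Q^n)$ by $M_n$ therefore changes the cost by $o(1)$. The normalized paths
eventually lie in $\mathcal O$. They have $\cE=0$, and their fluxes have
bounded support. The restricted lower bound applies to each of them, and
letting $n\to\infty$ gives the lower bound $-I(g)$.
\end{proof}

\appendix

\section{A right inverse of the collision divergence}\label{app:div}

The following lemma rests on Hilbert's classical Fredholm argument for the
linearized collision operator.

\begin{lemma}\label{lem:div}
In regime {\rm(H)}, let $W\ge2$. Suppose that $r\in L^1([0,T]\times\D)$
vanishes for $|v|\ge W$, and that $\int(1,v,|v|^2)\,r\,dv=0$ for almost every
$(t,x)$. Then there is $J\ge0$, vanishing outside $\cC_W$, with $\Div J=r$ and
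\[
 \|J\|_\infty\le C\|r\|_\infty,\qquad
 \mathcal N(J)\le C\int|r|\log(W+|r|)+\frac CW .
\]
The constant does not depend on $W$, and $J(t,x,\cdot)$ depends only on
$r(t,x,\cdot)$.
\end{lemma}

\begin{proof}
We work at fixed $(t,x)$, starting with the unit ball. Define
\[
 L\varphi=\Div(\one_{\cC_1}\Delta\varphi)
 =-4\int\one_{\cC_1}\Delta\varphi\,dv_*d\sigma=\nu\varphi-\mathcal K\varphi,
 \qquad \nu=4\int\one_{\cC_1}\,dv_*d\sigma .
\]
The function $\nu$ is bounded above and below on $\Bb_1$, since the collision
belongs to $\cC_1$ whenever $|v_*|<1/10$ and $|\sigma\cdot v|<1/10$. By
\eqref{omega} with $v$ and $v_*$ exchanged, $\mathcal K$ has an integral kernel
bounded by $C|v-u|^{1-d}$. Thus $M=\mathcal K\nu^{-1}$ is bounded on every
$L^p(\Bb_1)$ and compact on $L^2$. By Young's inequality, some power $M^n$ maps
$L^1$ to $L^\infty$.

The operator $L$ is self-adjoint and Fredholm on $L^2$, and
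$\langle L\varphi,\varphi\rangle=\int_{\cC_1}(\Delta\varphi)^2$. If
$L\varphi=0$, every mollification $\tilde\varphi$ of $\varphi$ satisfies
$\Delta\tilde\varphi=0$ in a slightly smaller ball. The four velocities of a
collision are the vertices of an arbitrary rectangle. Hence
$a\cdot\nabla^2\tilde\varphi\,a'=0$ whenever $a\perp a'$. The Hessian is
therefore a multiple of the identity, and this multiple is constant because
$d\ge2$. So $\ker L=\operatorname{span}\{1,v,|v|^2\}$. Let $P$ be the
orthogonal projection onto $(\ker L)^\perp$.

For any $r\in L^1(\Bb_1)$, put
\[
 \varphi_1=\nu^{-1}\sum_{k<n}M^kr,\qquad \varphi_2=L^{-1}PM^nr,\qquad
 \mathcal Sr=\one_{\cC_1}\Delta(\varphi_1+\varphi_2).
\]
Iterating $\nu\varphi_2=M(\nu\varphi_2)+PM^nr$ gives
$\|\varphi_2\|_\infty\le C\|r\|_1$. Thus the linear map $\mathcal S$ is bounded
on $L^1$ and on $L^\infty$. Since $L\varphi_1=r-M^nr$, if $r$ is orthogonal to
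$\ker L$ then so is $M^nr$. In that case $\Div\mathcal Sr=r$.

For general $W$, define
$J_0(v,v_*,\sigma)=W^{-d}\,\mathcal S[r(W\cdot)](v/W,v_*/W,\sigma)$. Then
$\Div J_0=r$, and the $L^1$ and $L^\infty$ bounds are uniform in $W\ge1$.
Composition with $\iota$ changes the sign of $\Div$. So the nonnegative flux
$J=J_0^++J_0^-\circ\iota$ also has divergence $r$.

Splitting $r$ at height $\lambda$ gives
$\int(J-C\lambda)^+\le C\int|r|\one_{\{|r|>\lambda\}}$. Integration against
$d\lambda/\lambda$ over $(1,\infty)$ yields
\[
 \int J\log(e+J)\le C\int|r|\log(e+|r|).
\]
Finally, $\int_{\cC_W}\varpi^{\epsilon_0}\le CW^{2d+1}$, and for every
$\lambda>0$,
\[
 \epsilon_0J\log\varpi\le J\log^+(\lambda J)+\varpi^{\epsilon_0}/\lambda .
\]
The choice $\lambda=W^{2d+2}$ completes the proof.
\end{proof}

\section{The Hamiltonian and control forms of the action}\label{app:dual}

The equality below is proved for biased paths in
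\cite[Proposition~5.3 and Lemma~B.3]{Wu}. Convex duality extends it to all
paths of finite activity. For the homogeneous case, compare \cite{Leo}.

\begin{lemma}\label{lem:dual}
If $g$ has finite activity, then $I_{\rm HS}(g)=\sH(g_0|F)+\cI_B(g)$.
\end{lemma}

\begin{proof}
We may assume that $\sH(g_0|F)<\infty$. On the convex set
$\{Q\ge0:\sH(Q|a_g)<\infty\}$, put
\[
 \Phi(Q,p)=\sH(Q|a_g)+L_g(p)-\int Q\Delta p .
\]
This function is affine in $p$ and convex in $Q$. Since $a_g\in L^1$ and $p$
is bounded, \eqref{fenchel} shows that its sublevel sets in $Q$ are weakly
compact in $L^1$. Under these conditions the minimax theorem
\cite[Chapter~6, Section~2]{AE} gives $\inf_Q\sup_p\Phi=\sup_p\inf_Q\Phi$.

On the right, the infimum is attained at $Q=a_ge^{\Delta p}$, which gives the
supremum in \eqref{IHS}. On the left, the supremum is infinite unless
$L_g(p)=\int Q\Delta p$ for all $p$, in which case it equals $\sH(Q|a_g)$.
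Because $Q\in L^1$ and $g$ is right-continuous, this condition is equivalent to
\eqref{mild}. So the left side is $\cI_B(g)$.
\end{proof}

\end{document}
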